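\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{para}[lemma]{}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Recognizing formal multiparameter quantum groups]
{A recognition theorem for formal multiparameter quantum groups,\\ their deformations and specializations}
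\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{MSC:} 17B37, 17B62}

\begin{abstract}
Garc\'ia and Gavarini attached a formal multiparameter QUEA (FoMpQUEA) to each realization of a matrix of symmetrizable Cartan type. They proved that these algebras quantize the multiparameter Lie bialgebras (MpLbA's), that toral twists and toral $2$--cocycles preserve the family and link it to Drinfeld's $U_\hbar(\g)$, and that both deformations commute with specialization.

We give a short proof of this theorem. One criterion for recognizing a FoMpQUEA, applied three times, yields flatness, stability under twists and stability under $2$--cocycles. No property of $U_\hbar(\g)$ is assumed, and no Serre relation has to be computed in a deformed algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantized universal enveloping algebra (QUEA) is a flat deformation over $\Bbbk[[\hbar]]$ of a Hopf algebra $U(\g)$. The basic example is the algebra $U_\hbar(\g)$ that Drinfeld \cite{Dr} attached to a symmetrizable Kac--Moody algebra. Further parameters can be put into it in two ways. Reshetikhin \cite{Re} placed them in the coproduct, using a twist built from the Cartan subalgebra. In the algebras of Andruskiewitsch--Schneider \cite{AS2} and Pei--Hu--Rosso \cite{PHR} they sit in the product, and are changed by $2$--cocycles.

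Garc\'ia and Gavarini \cite{GG1} joined the two constructions. Their input is a matrix $P$ whose symmetric part is a symmetrized generalized Cartan matrix $DA$, together with a \emph{realization} $\R$ of $P$. Their output is a FoMpQUEA $U^{\R}_{P,\hbar}(\g)$, written here $U^\R$, and a MpLbA $\g^{\bar\R}$, where a bar means reduction modulo $\hbar$. All definitions are recalled below. The aim of this paper is a short proof of their main result.

\begin{main}[Garc\'ia--Gavarini]
Let $\R$ be any realization of a matrix $P$ of Cartan type $A$.
\begin{enumerate}
\item[(a)] $U^\R$ is a topologically free Hopf algebra, and it quantizes $\g^{\bar\R}$. Every MpLbA has a quantization of this form.
\item[(b)] For each toral twist $\F_\Phi$ and each toral $2$--cocycle $\sigma_\chi$ there are isomorphisms of Hopf algebras, matching the Borel subalgebras,
\[
U^{\R_\Phi}\cong (U^\R)^{\F_\Phi},\qquad U^{\R_{(\chi)}}\cong (U^\R)_{\sigma_\chi}.
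\]
\item[(c)] If $\R$ is straight, resp.\ split, then a toral twist, resp.\ $2$--cocycle, turns $U^\R$ into a straight, resp.\ split, FoMpQUEA over any prescribed matrix of type $A$. Straight FoMpQUEAs of the same type and rank are twist deformations of one another, and so of Drinfeld's QUEA. Split minimal FoMpQUEAs of the same type are $2$--cocycle deformations of one another, and so of the double version of Drinfeld's QUEA.
\item[(d)] The deformations in (b) are QUEAs, and their semiclassical limits are the deformations of $\g^{\bar\R}$ by $\bar\Phi$ and by $\bar\chi$. The analogues of (b) and (c) hold for MpLbA's.
\end{enumerate}
\end{main}

This collects Theorems 3.3.3, 3.3.4, 3.4.3, 4.3.2, 5.1.4, 5.1.5, 5.2.12, 5.2.14, 6.1.4, 6.2.2 and 6.2.4 of \cite{GG1}. There are two differences, both about \emph{small} realizations. The second sentence of (c) is stated there only for small realizations. Also, we omit the side claim that twists preserve smallness, because it is false (Remark \ref{rmk:small}).

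In \cite{GG1}, part (b) is proved by checking every defining relation in each deformed algebra. Flatness comes afterwards. It is reduced to the flatness of the one-parameter algebra by means of the $2$--cocycle theorem, a triangular decomposition and a lifting of realizations. The one-parameter case is quoted; for its proof see \cite{En} or \cite{EK}, which use quantum shuffles or a quantization functor, together with the Gabber--Kac theorem \cite{GK}. The sequel \cite{GGP}, on superalgebras, obtains the Hopf structure by twisting a one-parameter algebra that is again taken as known. In \cite{GG2}, cocycles with poles in $\hbar$, such as $\sigma_\chi$, and their semiclassical limits are studied for arbitrary QUEAs.

Our proof rests on one observation, Theorem \ref{thm:rec}. Suppose that a graded, topologically free bialgebra has generators with the commutation relations and coproducts of $U^\R$. Then it is $U^\R$, provided that modulo $\hbar$ its Cartan generators stay independent and it has no primitive elements in the degrees of the Serre relations. These two conditions involve only the coalgebra modulo $\hbar$, which neither deformation changes. This gives (b). The same criterion, applied to the largest flat quotient of $U^\R$, gives flatness for all realizations at once. A closed formula for the deformed product, \eqref{eq:bullet}, removes the poles of $\sigma_\chi$ and gives its semiclassical limit. We need no pairings, doubles, quantum triangular decomposition or lifting of realizations.

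From outside we use the Poincar\'e--Birkhoff--Witt theorem, with its consequence that $\g$ is the space of primitive elements of $U(\g)$, elementary $\mathfrak{sl}_2$--theory, Gauss's binomial formula, and generalities on twists and semiclassical limits. The form of the Gabber--Kac theorem that we need is proved in \S\ref{ss:ideals}.

Several ingredients are borrowed. The twisted generators of \S\ref{ss:twist} are those of \cite{GG1}, and the modules of \S\ref{ss:hopf} come from \cite[Ch.~4]{Ja} and \cite[\S4.4]{GG1}. Proving flatness by comparison with a flat quotient modulo $\hbar$ is the method of \cite{Lu}, \cite{En} and \cite[Corollary 3.6]{EK}. Serre elements are well known to be skew-primitive \cite[Appendix]{AS1}, and forcing relations through a lack of primitive elements is a standard step of the lifting method \cite{AS2}. In \S\ref{ss:ideals} the final contradiction is that of Gabber and Kac \cite[\S9.11]{Ka}. We reach it through the cobracket instead of the Casimir operator; a related constraint for Nichols algebras appears in \cite{Fa}. Finally, \eqref{eq:bullet} is an analogue of the description of certain $2$--cocycle deformations by winding automorphisms in \cite{HNUVVW}.

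The paper is organized as follows. Section \ref{s:real} contains the linear algebra of realizations, and Section \ref{s:lie} treats the Lie algebras. In Section \ref{s:quea} we prove the recognition theorem and deduce the Hopf structure and flatness. Section \ref{s:def} deals with the two deformations, and Section \ref{s:spec} with specialization.

\section{Multiparameters and realizations}\label{s:real}

Throughout, $\Bbbk$ is a field of characteristic zero, $\K=\Bbbk[[\hbar]]$, and $x\wedge y=x\ot y-y\ot x$ (twice the wedge of \cite{GG1}). We fix a generalized Cartan matrix $A=(a_{ij})_{1\le i,j\le n}$ and positive integers $d_i$ such that $DA=(d_ia_{ij})$ is symmetric. This section is written over $\K$, and holds equally over $\Bbbk$.

\subsection{Realizations}

\begin{definition}
A matrix $P=(p_{ij})\in M_n(\K)$ is \emph{of Cartan type $A$} if $p_{ij}+p_{ji}=2d_ia_{ij}$. A \emph{realization} $\R$ of $P$ is a free $\K$--module $\h$ of finite rank, called the rank of $\R$, with elements $T_i^\pm\in\h$ and $\alpha_i\in\h^*$ such that
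\[
\alpha_j(T_i^+)=p_{ij},\qquad \alpha_j(T_i^-)=p_{ji},
\]
and such that the elements $S_i=(T_i^++T_i^-)/2$ are part of a basis. Let $\s$ be the span of the $S_i$. The realization is \emph{straight} if the $\alpha_i$ are part of a basis of $\h^*$. It is \emph{split} if the $T_i^\pm$ are part of a basis of $\h$, \emph{minimal} if they span $\h$, and \emph{small} if they lie in $\s$.
\end{definition}

As the $\alpha_i$ may be dependent, we grade everything by the free abelian group $Q=\bigoplus_i\mathbb Z\varepsilon_i$. For $\beta=\sum b_i\varepsilon_i$ we put $\alpha_\beta=\sum b_i\alpha_i$, $S_\beta=\sum b_iS_i$ and $T^+_\beta=\sum b_iT_i^+$; the \emph{height} of $\beta$ is $\sum b_i$. For $i\ne j$ we put $\beta_{ij}=(1-a_{ij})\varepsilon_i+\varepsilon_j$.

\subsection{Twist and 2--cocycle deformations of realizations}

\begin{definition}\label{def:defreal}
(a) Let $\Phi\in\h\ot\h$ be antisymmetric, and set $Z_i=(\id\ot\alpha_i)(\Phi)$. The matrix $(\alpha_j(Z_i))$ is antisymmetric. Replacing $T_i^\pm$ by $T_i^\pm\pm Z_i$ gives a realization $\R_\Phi$ of $P_\Phi=\big(p_{ij}+\alpha_j(Z_i)\big)$.

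(b) Let $\chi$ be an antisymmetric bilinear form on $\h$ with $\chi(\s,\h)=0$. Replacing $\alpha_i$ by $\alpha_i+\chi(-,T_i^+)$ gives a realization $\R_{(\chi)}$ of $P_{(\chi)}=\big(p_{ij}+\chi(T_i^+,T_j^+)\big)$.
\end{definition}

Both operations preserve type and rank, and they are undone by $-\Phi$ and $-\chi$. The first preserves straightness. The second preserves splitness and minimality.

\begin{lemma}\label{lem:orbits}
Let $P$ and $P'$ be of Cartan type $A$, and let $\R$ be a realization of $P$.

(a) If $\R$ is straight, then $P'=P_\Phi$ for some $\Phi$. Moreover, each straight realization $\R'$ of $P'$ of the same rank as $\R$ is isomorphic to some $\R_\Phi$.

(b) If $\R$ is split, then $P'=P_{(\chi)}$ for some $\chi$. If $\R$ is also minimal, each split minimal realization of $P'$ is isomorphic to this $\R_{(\chi)}$.
\end{lemma}

\begin{proof}
(a) Choose $\omega_i\in\h$ with $\alpha_j(\omega_i)=\delta_{ij}$. Any elements $Z_i\in\h$ for which $(\alpha_j(Z_i))$ is antisymmetric arise from some $\Phi$, namely from
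\[
\Phi=\textstyle\sum_i Z_i\wedge\omega_i+\sum_{i,j}\alpha_j(Z_i)\,\omega_i\ot\omega_j .
\]
The choice $Z_i=\sum_j(p'_{ij}-p_{ij})\,\omega_j$ proves the first claim. For the second it is enough to identify the data $(\h,\alpha_i,S_i)$ of $\R$ and $\R'$, for then we take $Z_i=T_i'^+-T_i^+$.

These data are a split injection $S\colon\K^n\to\h$ and a surjection $\alpha\colon\h\to\K^n$ with $\alpha S=DA$. As $DA$ has constant entries, we can fix decompositions $\K^n=\Ker(DA)\oplus W=DA(W)\oplus W'$. Then
\[
\h=S(W)\oplus W''\oplus S(\Ker DA)\oplus C,
\]
where $\alpha$ maps $W''$ isomorphically onto $W'$ and the last two summands make up $\Ker\alpha$. So the data are determined, up to isomorphism, by the rank of $\h$.

(b) Complete the $T_i^+$ and the $S_i$ to a basis. Put $\chi(T_i^+,T_j^+)=p'_{ij}-p_{ij}$, and let $\chi$ vanish on all other pairs of basis vectors. A split minimal realization is determined by its matrix, because the $T_i^\pm$ form a basis.
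\end{proof}

\section{Multiparameter Lie bialgebras}\label{s:lie}

In this section $\R$ is a realization over $\Bbbk$. We recall the Lie algebra $\g^\R$ and its cobracket, and use the cobracket to control graded ideals.

\subsection{MpLbA's and their toral deformations}

\begin{definition}\label{def:lie}
The Lie algebra $\g=\g^\R$ is generated by the vector space $\h$ and elements $E_i,F_i$, with relations (for $T,T'\in\h$)
\begin{gather*}
[T,T']=0,\qquad [T,E_i]=\alpha_i(T)E_i,\qquad [T,F_i]=-\alpha_i(T)F_i,\\
[E_i,F_j]=\delta_{ij}S_i/d_i,\qquad (\ad E_i)^{1-a_{ij}}E_j=0=(\ad F_i)^{1-a_{ij}}F_j\quad (i\neq j).
\end{gather*}
\end{definition}

It is graded by $\deg E_i=\varepsilon_i=-\deg F_i$ and $\deg T=0$, and it has an involution $E_i\leftrightarrow F_i$, $T\mapsto -T$. Let $\n_+$ and $\n_-$ be generated by the $E_i$ and by the $F_i$. The sum of $\n_+$, $\n_-$ and the image of $\h$ is stable under bracketing with generators. Hence $\g=\n_-\oplus\g_0\oplus\n_+$, and $\g_0$ is the image of $\h$. (That $\h$ embeds will follow from \S\ref{ss:hopf}.) Since $\g_{\beta_{ij}}$ is spanned by $(\ad E_i)^{1-a_{ij}}E_j$, we have
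\begin{equation}\label{eq:noroot}
\g_{\pm\beta_{ij}}=0 .
\end{equation}

A dot denotes the adjoint action on $\g\ot\g$. A \emph{$1$--cocycle} is a linear map $\delta\colon\g\to\g\ot\g$ with $\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x)$.

\begin{lemma}\label{lem:delta}
There is a unique $1$--cocycle with $\delta(T)=0$, $\delta(E_i)=T_i^+\wedge E_i$ and $\delta(F_i)=T_i^-\wedge F_i$.
\end{lemma}

\begin{proof}
The formulas define a $1$--cocycle on the free Lie algebra, with values in $\g\ot\g$. We must see that it kills the relations. This is clear for the first three. Since $\alpha_i(T_j^-)=\alpha_j(T_i^+)$, we get $\delta[E_i,F_j]=(T_i^++T_j^-)\wedge[E_i,F_j]=0$. For $x_s=(\ad E_i)^sE_j$, induction gives
\[
\delta(x_s)=(sT_i^++T_j^+)\wedge x_s-2d_i\,s\,(s-1+a_{ij})\,E_i\wedge x_{s-1},
\]
which is zero in $\g\ot\g$ for $s=1-a_{ij}$. For the $F_i$ the same formula holds with $T^-$ in place of $T^+$ and the opposite sign in the last term.
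\end{proof}

\begin{para}\label{par:liedef}
\textbf{Toral deformations.} The pair $(\g^\R,\delta)$ is the \emph{MpLbA} of \cite[\S3.2.3]{GG1}. Its co-Jacobi identity will come from Theorem \ref{thm:limit}, and is not used before. Let $\Phi$ and $\chi$ be as in Definition \ref{def:defreal}, extend $\chi$ by zero on $\n_\pm$, and write $\delta(x)=x_{[1]}\ot x_{[2]}$. The deformation $\g^\Phi$ changes only the cobracket, and $\g_\chi$ only the bracket:
\[
\delta^\Phi(x)=\delta(x)-x\cdot\Phi,\qquad
[x,y]_\chi=[x,y]+\chi(x_{[1]},y)\,x_{[2]}-\chi(y_{[1]},x)\,y_{[2]} .
\]
\end{para}

\subsection{Graded ideals}\label{ss:ideals}

\begin{prop}[Gabber--Kac]\label{prop:GK}
A graded ideal of $\g$ that meets $\g_0$ trivially is zero.
\end{prop}

\begin{proof}
The Lie algebra depends on the $T_i^\pm$ only through the $S_i$, so we may assume $T_i^\pm=S_i$. If the ideal is nonzero, then up to the involution it meets $\n_+$, and there a homogeneous element of least height commutes with all $F_i$. So it suffices to show that no nonzero $x\in\g_\beta\subseteq\n_+$ commutes with all $F_i$. Suppose that one does, with $\beta=\sum b_i\varepsilon_i$ of least height.

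We first show that $\delta(x)=S_\beta\wedge x$. The cocycle identity and induction on height give $\delta(x)=S_\beta\wedge x+w$ with $w\in\n_+\ot\n_+$. As $[F_i,x]=0$ and $\alpha_\beta(S_i)=\alpha_i(S_\beta)$,
\[
F_i\cdot\delta(x)=x\cdot\delta(F_i)=\alpha_\beta(S_i)\,F_i\wedge x=F_i\cdot(S_\beta\wedge x).
\]
Hence $F_i\cdot w=0$. If $w\ne0$, let $\sum y_s\ot z_s\in\g_\gamma\ot\g_{\beta-\gamma}$ be a nonzero component of $w$, with $\gamma$ of least height and the $z_s$ linearly independent. The component of $F_i\cdot w$ in $\g_{\gamma-\varepsilon_i}\ot\g_{\beta-\gamma}$ is $\sum[F_i,y_s]\ot z_s$. So the $y_s$ commute with all $F_i$, against the choice of $\beta$. Thus $w=0$.

By the cocycle identity, $\delta$ followed by the bracket is a derivation of $\g$. It multiplies $E_i$ by $4d_i$, and therefore $x$ by $4\sum b_id_i$. It also sends $x$ to $2[S_\beta,x]$. This gives an equality of integers
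\[
\textstyle\sum_i b_i\,\alpha_\beta(S_i)=2\sum_i b_id_i>0 .
\]
On the other hand, $\ad E_i$ is nilpotent on each generator, hence locally nilpotent. So $x$ is a lowest weight vector of a finite-dimensional module for the $\mathfrak{sl}_2$--triple $(E_i,S_i/d_i,F_i)$. Then $\alpha_\beta(S_i)\le0$ for every $i$, a contradiction.
\end{proof}

\section{Formal multiparameter QUEAs}\label{s:quea}

From now on $\R$ is a realization over $\K$, and $\g=\g^{\bar\R}$. We define $U^\R$, prove the recognition theorem, and deduce that $U^\R$ is a topologically free Hopf algebra.

\subsection{The setup}

\begin{para}\label{par:top}
\textbf{Topological conventions.} Tensor products over $\K$ are completed, ``generated'' is meant $\hbar$--adically, and $\bar M=M/\hbar M$. A module is \emph{topologically free} if it is separated, complete and torsion-free. Tensor products and endomorphism algebras of such modules are again topologically free (cf.\ \cite[Ch.~XVI]{Ks}).

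Let $f\colon M\to N$ be linear, with $M$ separated and complete and $N$ topologically free. \emph{If $\bar f$ is bijective, so is $f$.} Indeed, $f$ is onto by completeness. Also $\Ker f\subseteq\hbar M$, and $N$ is torsion-free, so $\Ker f=\hbar\Ker f$ and thus $\Ker f=0$.
\end{para}

Put $q_i=e^{\hbar d_i}$ and $q_{ij}=e^{\hbar p_{ij}}$, so that $q_{ii}=q_i^2$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$. Put also
\[
K_i=e^{\hbar T_i^+},\qquad L_i=e^{-\hbar T_i^-},\qquad C_i=(K_i-L_i)/(q_i-q_i^{-1}).
\]
Here $C_i$ is read as a power series in $\hbar$, with constant term $S_i/d_i$.

\begin{definition}
An \emph{$\R$--system} in a separated, complete $\K$--algebra consists of elements $T$, depending linearly on $T\in\h$, and elements $E_i,F_i$, such that
\begin{equation}\label{eq:basic}
\begin{gathered}
{}[T,T']=0,\qquad [T,E_i]=\alpha_i(T)E_i,\qquad [T,F_i]=-\alpha_i(T)F_i,\\
[E_i,F_j]=\delta_{ij}C_i .
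\end{gathered}
\end{equation}
For $i\ne j$ and $m=1-a_{ij}$, let
\[
u_{ij}(a,y)=\sum_{k=0}^{m}(-1)^k\begin{bmatrix}m\\k\end{bmatrix}_{q_i}q_{ij}^{k/2}q_{ji}^{-k/2}\,a^{m-k}\,y\,a^k .
\]
The \emph{Serre elements} of the system are $u^E_{ij}=u_{ij}(E_i,E_j)$ and $u^F_{ij}=u_{ij}(F_i,F_j)$, the second computed in the opposite algebra.

The \emph{FoMpQUEA} $U^\R$ is the universal separated, complete algebra generated by an $\R$--system whose Serre elements vanish. Its \emph{Borel subalgebras} are generated by $\h$ and the $E_i$, resp.\ by $\h$ and the $F_i$.
\end{definition}

Modulo $\hbar$ these relations become those of Definition \ref{def:lie}, so $\overline{U^\R}=U(\g)$. The coproduct is to be
\begin{equation}\label{eq:cop}
\begin{gathered}
\Delta(T)=T\ot1+1\ot T,\\
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot L_i+1\ot F_i .
\end{gathered}
\end{equation}
We record the grading by the automorphism
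\begin{equation}\label{eq:tau}
\tau(T)=T,\qquad \tau(E_i)=t_iE_i,\qquad \tau(F_i)=t_i^{-1}F_i,
\end{equation}
where $t_i$ is the $i$--th prime. An element has \emph{degree} $\sum b_i\varepsilon_i$ if $\tau$ multiplies it by $\prod t_i^{b_i}$. Different degrees give different eigenvalues.

\subsection{The Serre elements}

Everything we need about $u_{ij}$ follows from one cancellation.

\begin{lemma}\label{lem:cancel}
Let $a,b,y$ be elements of a $\K$--algebra which satisfy one of
\[
\text{\rm(i)}\ \ ba=q_{ii}\,ab,\ \ by=q_{ij}\,yb;\qquad\quad
\text{\rm(ii)}\ \ ba=q_{ii}^{-1}ab,\ \ by=q_{ji}^{-1}yb .
\]
Then $u_{ij}(a+b,y)=u_{ij}(a,y)$.
\end{lemma}

\begin{proof}
By Gauss's binomial formula, $u_{ij}(a,y)$ is the result of applying to $y$ the $m$ commuting operators
\[
v\longmapsto av-c_s\,va,\qquad c_s=q_{ii}^{\,s}\,q_{ij}\qquad(0\le s<m).
\]
In case (i), apply them in increasing order of $s$. After $s$ steps we have a combination $v$ of words with $s$ letters $a$ and one letter $y$, so $bv=c_s\,vb$. Hence replacing $a$ by $a+b$ does not affect the next step. In case (ii), apply them in decreasing order and use $c_{m-1-s}=q_{ii}^{-s}q_{ji}^{-1}$.
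\end{proof}

\begin{lemma}\label{lem:serre}
Consider an $\R$--system in a topologically free algebra $H$.

(a) $[u_{ij}^E,F_k]=0=[u_{ij}^F,E_k]$ for all $k$.

(b) The right-hand sides of \eqref{eq:cop} form an $\R$--system in $H\ot H$, with Serre elements
\[
u^E_{ij}\ot1+K_i^mK_j\ot u^E_{ij}\qquad\text{and}\qquad u^F_{ij}\ot L_i^mL_j+1\ot u^F_{ij}.
\]
\end{lemma}

\begin{proof}
For all $i,j$ we have $K_iE_j=q_{ij}E_jK_i$ and $L_iE_j=q_{ji}^{-1}E_jL_i$. So Lemma \ref{lem:cancel} applies to the following triples $(a,b,y)$, where $z$ is a central variable:
\[
\begin{array}{c|c|c}
 & \text{case (i)} & \text{case (ii)}\\ \hline
1 & (E_i,\ zK_i,\ E_j) & (E_i,\ zL_i,\ E_j)\\
2 & (0,\ E_i,\ L_j) & (0,\ E_i,\ K_j)\\
3 & (E_i\ot1,\ K_i\ot E_i,\ E_j\ot1) & (K_i\ot E_i,\ E_i\ot1,\ K_j\ot E_j)\\
4 & (E_i\ot L_i,\ 1\ot E_i,\ E_j\ot L_j) & (1\ot E_i,\ E_i\ot L_i,\ 1\ot E_j)
\end{array}
\]
Exchanging $E_i$ and $F_i$ gives an $\R$--system in $H^{\op}$, to which the table applies as well.

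(a) By the Leibniz rule, $(q_k-q_k^{-1})[u_{ij}^E,F_k]$ is the sum of all expressions obtained from $u_{ij}^E$ by replacing one letter $E_k$ with $K_k-L_k$. For $k=i$ it vanishes by the coefficient of $z$ in row 1. For $k=j$ it vanishes by row 2, and for other $k$ the sum is empty. As $H$ is torsion-free, $[u^E_{ij},F_k]=0$. The second identity is the first one for $H^{\op}$.

(b) Only the last relation in \eqref{eq:basic} needs comment. The elements $K_i\ot E_i$ and $F_j\ot L_j$ commute, so the commutator is $\delta_{ij}(C_i\ot L_i+K_i\ot C_i)$. This equals $\delta_{ij}(K_i\ot K_i-L_i\ot L_i)/(q_i-q_i^{-1})$, as required. Since $u_{ij}$ is linear in $y$, adding the two identities of row 3 gives the first Serre element. Adding those of row 4, for $H^{\op}$, gives the second.
\end{proof}

\subsection{The recognition theorem}

\begin{theorem}\label{thm:rec}
Let $H$ be a topologically free bialgebra, generated by an $\R$--system with coproducts \eqref{eq:cop}. Assume that
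\begin{enumerate}
\item $H$ has an algebra automorphism $\tau$ as in \eqref{eq:tau};
\item the map $\bar\h\to\bar H$ is injective;
\item either the Serre elements vanish, or $\bar H$ has no nonzero primitive element in any of the degrees $\pm\beta_{ij}$.
\end{enumerate}
Then the generators define an algebra isomorphism $f\colon U^\R\to H$.
\end{theorem}

\begin{proof}
Suppose that a Serre element $u$ is nonzero, and write $u=\hbar^sv$ with $\bar v\ne0$. By Lemma \ref{lem:serre}(b), $\Delta(u)=u\ot g+g'\ot u$ with $g\equiv g'\equiv1$ modulo $\hbar$. Dividing by $\hbar^s$, we find that $\bar v$ is primitive of degree $\pm\beta_{ij}$, against (3). So the Serre elements vanish, and $f$ exists and is onto.

Consider the bialgebra map $\bar f\colon U(\g)\to\bar H$. The ideal $\g\cap\Ker\bar f$ is graded by (1), and meets $\g_0$ trivially by (2). It is therefore zero, by Proposition \ref{prop:GK}. Now suppose that $x\in\Ker\bar f$ is nonzero, of least degree $p$ in the standard filtration of $U(\g)$. Then $\Delta(x)-x\ot1-1\ot x$ lies in $U(\g)_{<p}\ot U(\g)_{<p}$, where $\bar f\ot\bar f$ is injective, and it is killed by $\bar f\ot\bar f$. So $x$ is primitive, that is, $x\in\g$, which is impossible. Thus $\bar f$ is bijective, and so is $f$ by \S\ref{par:top}.
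\end{proof}

\subsection{Hopf structure and flatness}\label{ss:hopf}

\begin{theorem}\label{thm:hopf}
$U^\R$ is a topologically free Hopf algebra with coproduct \eqref{eq:cop}, and $\bar\h\to\g$ is injective.
\end{theorem}

\begin{proof}
Let $J$ be the intersection of all closed ideals of $U^\R$ with torsion-free quotient. Then $H=U^\R/J$ is topologically free, and every homomorphism from $U^\R$ to a topologically free algebra factors through $H$. This applies to the map $U^\R\to H\ot H$ given by Lemma \ref{lem:serre}(b), to the map $\epsilon\colon U^\R\to\K$ that kills the generators, and to $\tau^{\pm1}$ followed by the projection onto $H$. So $H$ is a bialgebra, as one checks on generators, and it satisfies conditions (1) and (3) of Theorem \ref{thm:rec}.

For (2) we construct highest weight modules. Fix $\lambda\in\h^*$, and let $V$ be the free $\K$--algebra on letters $f_i$ of degree $-\varepsilon_i$. Let $T$ act in degree $\beta$ by the scalar $(\lambda+\alpha_\beta)(T)$, so that $C_i$ also acts there by a scalar in $\K$. Define the other operators on words by
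\[
F_iw=f_iw,\qquad E_i1=0,\qquad E_i(f_jw)=f_j\,E_iw+\delta_{ij}\,C_iw .
\]
They form an $\R$--system of operators on the completion of $V$, so Lemma \ref{lem:serre}(a) applies. First, $u^E_{ij}$ kills $1$ and commutes with all $F_k$, so it acts as zero. Second, let $N\subseteq V$ be the span of the vectors $F_{k_1}\cdots F_{k_s}u^F_{ij}w$, with $w$ a word. Moving $E_k$ to the right shows that $N$ is stable under all our operators. Hence all relations of $U^\R$ hold on $V/N$.

The homogeneous parts of $V/N$ are finitely generated, and the part of degree $0$ is $\K$. Dividing by the torsion and completing, we get a topologically free $U^\R$--module, hence an $H$--module. In it the vector $1$ is not divisible by $\hbar$, and $T1=\lambda(T)1$. So if $T\in\h$ maps into $\hbar H$, then $\lambda(T)\in\hbar\K$ for every $\lambda$, that is, $T\in\hbar\h$. This is (2).

By Theorem \ref{thm:rec}, $U^\R=H$. Finally, the identity map is convolution invertible modulo $\hbar$, because $U(\g)$ has an antipode. By completeness it is convolution invertible, so $U^\R$ has an antipode. By \eqref{eq:cop}, it sends $T,E_i,F_i$ to $-T$, $-K_i^{-1}E_i$, $-F_iL_i^{-1}$.
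\end{proof}

For deformations we use the criterion in the following form.

\begin{cor}\label{cor:rec}
Let $H$ be a second bialgebra structure on the module $U^\R$, with the same unit and with the same coproduct modulo $\hbar$. Assume that $\tau$ is an algebra automorphism of $H$. Let $\R'$ be a realization of type $A$ on the same module $\h$. If $H$ is generated by an $\R'$--system that extends $\h\subseteq U^\R$ and satisfies \eqref{eq:cop} and \eqref{eq:tau}, then this system defines an isomorphism of Hopf algebras $U^{\R'}\cong H$.
\end{cor}

\begin{proof}
The primitive elements of $\bar H$ form the graded space $\g$. It contains $\bar\h$, and it is zero in degrees $\pm\beta_{ij}$ by \eqref{eq:noroot}. So Theorem \ref{thm:rec} applies. The isomorphism respects the coproducts of the generators, hence the whole Hopf structure.
\end{proof}

\section{Deformations of FoMpQUEAs}\label{s:def}

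Write $U=U^\R$. By Corollary \ref{cor:rec}, to identify a deformation of $U$ we only need generators with the right commutators and coproducts.

\subsection{Deformations by toral twists}\label{ss:twist}

For $\Phi\in\h\ot\h$ antisymmetric, the \emph{toral twist} is $\F_\Phi=e^{\hbar\Phi/2}$. It is a twist because the elements of $\h$ are primitive and commute. The Hopf algebra $U^{\F_\Phi}$ is the algebra $U$ with coproduct $\Delta^\Phi=\F_\Phi\,\Delta(-)\,\F_\Phi^{-1}$.

\begin{theorem}\label{thm:twist}
Put $G_i=e^{\hbar Z_i/2}$. The assignment $T\mapsto T$, $E_i\mapsto E_i'=G_iE_i$, $F_i\mapsto F_i'=F_iG_i$ defines an isomorphism of Hopf algebras $U^{\R_\Phi}\cong U^{\F_\Phi}$, which matches the Borel subalgebras.
\end{theorem}

\begin{proof}
For $\R_\Phi$, each of $K_i$, $L_i$, $C_i$ gets multiplied by $G_i^2$. Conjugation by $\F_\Phi$ sends $E_i\ot1$ to $E_i\ot G_i^{-1}$ and $1\ot E_i$ to $G_i\ot E_i$. The same holds for $F_i$ with $G_i$ inverted, and $\Delta(T)$ is fixed. Hence
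\[
\Delta^\Phi(E_i')=E_i'\ot1+G_i^2K_i\ot E_i',\qquad
\Delta^\Phi(F_i')=F_i'\ot G_i^2L_i+1\ot F_i' .
\]
Since $\alpha_j(Z_i)+\alpha_i(Z_j)=0$, we have $F_j'E_i'=G_iF_jE_iG_j$, so
\[
[E_i',F_j']=G_i[E_i,F_j]G_j=\delta_{ij}G_i^2C_i .
\]
The commutators with $\h$ are unchanged. The new elements generate the same algebra and the same Borel subalgebras as the old ones. As $\Delta^\Phi\equiv\Delta$ modulo $\hbar$, Corollary \ref{cor:rec} applies.
\end{proof}

\subsection{Deformations by toral 2--cocycles}

\begin{para}
\textbf{Two families of derivations.} Let $\s^\perp\subseteq\h^*$ be the annihilator of $\s$. As $K_i=L_i$ modulo $\s$, killing the $E_i$, $F_i$ and $\s$ maps $U$ onto the completed symmetric algebra of $\h/\s$. We extend each $\lambda\in\s^\perp$ to $U$ by evaluating it on the linear term of the image. Then $\lambda(xy)=\lambda(x)\epsilon(y)+\epsilon(x)\lambda(y)$, so
\[
\partial^\ell_\lambda=(\lambda\ot\id)\Delta,\qquad \partial^r_\lambda=(\id\ot\lambda)\Delta
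\]
are derivations of $U$. On generators,
\begin{equation}\label{eq:der}
\begin{aligned}
\partial^\ell_\lambda&\colon\quad T\mapsto\lambda(T), & E_i&\mapsto\hbar\lambda(T_i^+)E_i, & F_i&\mapsto0,\\
\partial^r_\lambda&\colon\quad T\mapsto\lambda(T), & E_i&\mapsto0, & F_i&\mapsto\hbar\lambda(T_i^+)F_i .
\end{aligned}
\end{equation}
Hence all these derivations commute and preserve degrees, and
\begin{equation}\label{eq:diff}
\partial^\ell_\lambda-\partial^r_\lambda=\hbar\,\lambda(T_\beta^+)\qquad\text{in degree }\beta .
\end{equation}
On a product of $p$ generators and any number of factors $K_i,L_i$, a composite of $N\ge p$ of these derivations takes a value divisible by $\hbar^{N-p}$. This estimate justifies all the series below. In particular we have commuting algebra automorphisms, additive in $\beta\in Q$,
\[
\ell_\beta=\exp\partial^\ell_{\nu_\beta},\qquad r_\beta=\exp\partial^r_{\nu_\beta},\qquad\text{where}\quad\nu_\beta=\tfrac12\,\chi(-,T_\beta^+)\in\s^\perp
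\]
and $\chi$ is a fixed form as in Definition \ref{def:defreal}(b).
\end{para}

\begin{para}
\textbf{Toral $2$--cocycles.} Write $\chi=\sum_a\lambda_a\ot\lambda'_a$ with $\lambda_a,\lambda'_a\in\s^\perp$, and use this expression to extend $\chi$ to $U\ot U$. The \emph{toral $2$--cocycle} of \cite[\S5.2]{GG1} is the convolution exponential $\sigma_\chi=\exp(\chi/2\hbar)$. On products as above it converges in $\Bbbk((\hbar))$. So the deformed product
\[
x\bullet y=\sigma_\chi(x_{(1)},y_{(1)})\;x_{(2)}y_{(2)}\;\sigma_\chi^{-1}(x_{(3)},y_{(3)})
\]
makes sense in $U[\hbar^{-1}]$ when $x$ and $y$ are monomials in the generators. The deformation $U_{\sigma_\chi}$ is the coalgebra $U$ with the continuous extension of this product. The next result shows that it exists.
\end{para}

\begin{prop}\label{prop:bullet}
If $x$ and $y$ have degrees $\beta$ and $\gamma$, then
\begin{equation}\label{eq:bullet}
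x\bullet y=r_\gamma(x)\,\ell_{-\beta}(y).
\end{equation}
This product makes the coalgebra $U$ into a bialgebra over $\K$, with the same unit.
\end{prop}

\begin{proof}
Put $\Omega^\ell=\sum_a\partial^\ell_{\lambda_a}\ot\partial^\ell_{\lambda'_a}$, and define $\Omega^r$ likewise. Convolution with $\chi$ on the left, resp.\ right, is precomposition with $\Omega^\ell$, resp.\ $\Omega^r$. So $x\bullet y$ is obtained by applying $\exp\big((\Omega^\ell-\Omega^r)/2\hbar\big)$ to $x\ot y$ and then multiplying. In bidegree $(\beta,\gamma)$, formula \eqref{eq:diff} gives
\begin{align*}
\Omega^\ell-\Omega^r&=\textstyle\sum_a(\partial^\ell_{\lambda_a}-\partial^r_{\lambda_a})\ot\partial^\ell_{\lambda'_a}+\sum_a\partial^r_{\lambda_a}\ot(\partial^\ell_{\lambda'_a}-\partial^r_{\lambda'_a})\\
&=2\hbar\,\big(\partial^r_{\nu_\gamma}\ot\id-\id\ot\,\partial^\ell_{\nu_\beta}\big).
\end{align*}
This proves \eqref{eq:bullet} for monomials. Each $U/\hbar^NU$ is the direct sum of its homogeneous parts, so \eqref{eq:bullet} defines a graded, $\K$--bilinear product on $U$.

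The element $1$ is a unit. If $z$ has degree $\eta$, both bracketings of $x\bullet y\bullet z$ equal $r_{\gamma+\eta}(x)\;r_\eta\ell_{-\beta}(y)\;\ell_{-\beta-\gamma}(z)$. The counit is multiplicative because it vanishes in nonzero degrees.

For the coproduct, coassociativity gives
\[
\Delta r_\gamma=(\id\ot r_\gamma)\Delta,\qquad \Delta\ell_\gamma=(\ell_\gamma\ot\id)\Delta,\qquad (r_\gamma\ot\id)\Delta=(\id\ot\ell_\gamma)\Delta .
\]
Let $X$ and $Y$ be the components of $\Delta(x)$ and $\Delta(y)$ of bidegrees $(\beta_1,\beta_2)$ and $(\gamma_1,\gamma_2)$. By the third identity and \eqref{eq:diff},
\[
(r_{\gamma_1}\ot r_{\gamma_2})X=c\,(\id\ot r_\gamma)X,\qquad
(\ell_{-\beta_1}\ot\ell_{-\beta_2})Y=c^{-1}(\ell_{-\beta}\ot\id)Y,
\]
where $c=\exp\big(\hbar\,\chi(T^+_{\beta_2},T^+_{\gamma_1})/2\big)$. Multiplying, and summing over all components, we get $\Delta(x)\bullet\Delta(y)=\Delta(r_\gamma x)\,\Delta(\ell_{-\beta}y)=\Delta(x\bullet y)$.
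\end{proof}

\begin{theorem}\label{thm:cocycle}
The identity on generators defines an isomorphism of Hopf algebras $U^{\R_{(\chi)}}\cong U_{\sigma_\chi}$, which matches the Borel subalgebras.
\end{theorem}

\begin{proof}
We use \eqref{eq:der} and \eqref{eq:bullet}. On elements of degree $0$ the product is unchanged, and so are $K_i$, $L_i$ and $C_i$. For $y$ of degree $\gamma$,
\[
T\bullet y-y\bullet T=\big(T+\nu_\gamma(T)\big)y-y\big(T-\nu_\gamma(T)\big)=\big(\alpha_\gamma(T)+\chi(T,T_\gamma^+)\big)\,y .
\]
Also $E_i\bullet F_j=E_iF_j$, and $F_j\bullet E_i=F_jE_i$ because $\chi$ is antisymmetric. So the generators form an $\R_{(\chi)}$--system for $\bullet$.

A $\bullet$--monomial in the generators is a unit of $\K$ times the same ordinary monomial, plus a combination of shorter monomials in the same letters. By induction on length, our generators still generate $U$, resp.\ its Borel subalgebras. The coproduct is unchanged, so Corollary \ref{cor:rec} applies.
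\end{proof}

\subsection{Deformations of Drinfeld's QUEA}\label{ss:drinfeld}

Theorems \ref{thm:twist} and \ref{thm:cocycle} are part (b) of the Main Theorem. Drinfeld's QUEA of a given rank is $U^\R$ for a straight realization with $T_i^+=T_i^-$. Any straight realization yields such a realization of the same rank, on replacing $T_i^\pm$ by $S_i$. The double version is $U^\R$ for the split minimal realization of $DA$. Isomorphic realizations give isomorphic FoMpQUEAs, so (b) and Lemma \ref{lem:orbits} prove part (c), for the Borel subalgebras as well.

\section{Specialization and quantization}\label{s:spec}

It remains to set $\hbar=0$. A topologically free Hopf algebra $H$ with $\bar H=U(\mathfrak a)$ is a \emph{QUEA}. The reduction of $(\Delta-\Delta^{\op})/\hbar$ then makes $\mathfrak a$ into a Lie bialgebra \cite[Proposition 6.2.7]{CP}. This is the \emph{semiclassical limit} of $H$, and $H$ is said to \emph{quantize} it.

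\subsection{FoMpQUEAs vs.\ MpLbA's}

\begin{theorem}\label{thm:limit}
$U^\R$ is a QUEA with semiclassical limit $\g^{\bar\R}$. Every MpLbA arises in this way.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hopf}, $U^\R$ is a QUEA with reduction $U(\g^{\bar\R})$. By \eqref{eq:cop}, its cobracket agrees on generators with the $1$--cocycle of Lemma \ref{lem:delta}, so the two are equal. Any realization over $\Bbbk$ is the reduction of its scalar extension to $\K$.
\end{proof}

\subsection{Specialization vs.\ deformation}

\begin{theorem}\label{thm:commute}
$U^{\F_\Phi}$ and $U_{\sigma_\chi}$ are QUEAs, with semiclassical limits $\g^{\bar\Phi}$ and $\g_{\bar\chi}$. The identity on generators defines isomorphisms of Lie bialgebras
\[
\g^{\overline{\R_\Phi}}\cong\g^{\bar\Phi},\qquad \g^{\overline{\R_{(\chi)}}}\cong\g_{\bar\chi}.
\]
\end{theorem}

\begin{proof}
Both are QUEAs by Theorems \ref{thm:twist}, \ref{thm:cocycle} and \ref{thm:limit}. In both cases the primitive elements modulo $\hbar$ form the space $\g$. Once the limits are identified, the last claim is the reduction of Theorems \ref{thm:twist} and \ref{thm:cocycle}.

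The twist leaves the bracket unchanged, and $\Delta^\Phi\equiv\Delta+\frac\hbar2[\Phi,\Delta(-)]$ modulo $\hbar^2$. So the new cobracket is $\delta(x)-x\cdot\bar\Phi$.

The cocycle leaves the cobracket unchanged. Work modulo $\hbar$, and let $x\in\g_\beta$ and $y\in\g_\gamma$. As $x$ is primitive, $\partial^\ell_\lambda x=\partial^r_\lambda x$ is the scalar $\lambda(x)$, which is zero unless $\beta=0$. So \eqref{eq:bullet} reads $x\bullet y=(x+\nu_\gamma(x))(y-\nu_\beta(y))$, and
\[
x\bullet y-y\bullet x=[x,y]+\bar\chi(T_\beta^+,y)\,x-\bar\chi(T_\gamma^+,x)\,y .
\]
Dividing \eqref{eq:diff} by $\hbar$ gives $\lambda(x_{[1]})\,x_{[2]}=\lambda(T_\beta^+)\,x$ for $\lambda\in\s^\perp$, and likewise for $y$. Hence the right-hand side is the bracket $[x,y]_{\bar\chi}$ of \S\ref{par:liedef}.
\end{proof}

Theorem \ref{thm:limit} is part (a) of the Main Theorem. Any data $\R,\Phi,\chi$ over $\Bbbk$ extend to $\K$, and Lemma \ref{lem:orbits} holds over $\Bbbk$. So Theorem \ref{thm:commute} gives all of part (d), and the proof is complete.

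\begin{rmk}\label{rmk:small}
Theorems 3.3.3 and 5.1.4 of \cite{GG1} also assert that the small objects are stable under toral twists. Here is a counterexample. Take $A=(2)$, $d_1=1$ and $\h=\K S\oplus\K Z$, with $T^\pm=S$, $\alpha(S)=2$ and $\alpha(Z)=0$. This realization is small. For $\Phi=\frac12Z\wedge S$, the elements $T^\pm$ become $S\pm Z$, so $\delta(E)=(S+Z)\wedge E$. Thus the derived algebra, spanned by $E,S,F$, is not a sub-bialgebra. In a small MpLbA the derived algebra is always a sub-bialgebra, since it is generated by the $E_i,F_i$ and contains the $T_i^\pm$. So neither the twisted MpLbA nor the twisted FoMpQUEA is isomorphic to a small one. What is true is that, for $\R$ small, $\R_\Phi$ is small exactly when all $Z_i$ lie in $\s$.
\end{rmk}

\end{document}
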